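# Independent transversals with prescribed multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of maximum degree $\Delta$ whose vertex set is partitioned into blocks. Following a question of Di Braccio and Illingworth, Dai, Liu, and Zhang asked how large the blocks must be to force an independent set with $s$ vertices in every block. The known answer lay between roughly $s\Delta$ and $2s\Delta$. We prove that blocks of size $s(\Delta+1)+\Delta-1$ suffice. For arbitrary partitions this is exactly best possible for all $s$ and $\Delta$, and the case $s=1$ is Haxell's theorem. In the multipartite setting of the original question, where the blocks are independent, we determine the threshold exactly for $\Delta\le 2$ and to within an additive $\Delta-2$ for $\Delta\ge3$.

## 1. Introduction

Bollobás, Erdős, and Szemerédi [5] asked what minimum degree forces a clique $K_r$ in a balanced $r$-partite graph. After taking complements, this becomes a question about choosing one vertex from each block of a partition so that no two chosen vertices are adjacent. Its solution is due to Haxell [9, 10], Szabó and Tardos [14], and Haxell and Szabó [11].

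Here we choose several vertices from each block. This version arises in the search for blow-ups of cliques [7, 8] and in the study of fair representation [1, 3].

Let $G$ be a finite graph and let $\mathcal U=\{U_1,\dots,U_r\}$ be a partition of $V(G)$ into *blocks*. For a vector $\mathbf s=(s_1,\dots,s_r)$ of positive integers, an *independent $\mathbf s$-transversal* ($\mathbf s$-IT) is an independent set with exactly $s_i$ vertices in $U_i$ for each $i$. We write $s$-IT when every $s_i$ equals $s$, and IT when $s=1$. The instance $(G,\mathcal U)$ is *multipartite* if every block is an independent set. Throughout, $\Delta$ is a positive integer.

**Theorem 1.1** (Haxell [9, 10]). *If $G$ has maximum degree at most $\Delta$ and every block has size at least $2\Delta$, then $(G,\mathcal U)$ has an IT.*

Di Braccio and Illingworth [8] asked for the minimum degree that forces $K_r(s)$, the complete $r$-partite graph with classes of size $s$. Dai, Liu, and Zhang put the question in the following form.

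**Problem 1.2** (Dai, Liu, Zhang [7]). *Find the least $n$ such that every $r$-partite graph with blocks of size $n$ and maximum degree at most $\Delta$ has an $s$-IT.*

We denote this number by $n^*(r,s,\Delta)$. We write $n(r,s,\Delta)$ for the corresponding number when blocks may contain edges, so that $n^*(r,s,\Delta)\le n(r,s,\Delta)$.

Dai, Liu, and Zhang proved that $n^*(r,s,\Delta)\le 2s^2\Delta$. The better bound $2s\Delta$ follows by cutting each block into $s$ pieces and applying Theorem 1.1, as observed by Aharoni et al. [1].

The factor $2$ was known to be removable under extra hypotheses. Blocks of size $s(\Delta+1)$ suffice for chordal graphs (see [1, 2]). Extending work of Loh and Sudakov [13], Dai, Liu, and Zhang showed that blocks of size $(s+\varepsilon)\Delta$ suffice for multipartite instances in which each vertex has at most $\gamma\Delta$ neighbors in any one block, for a suitably small $\gamma>0$.

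Our main result needs no such hypothesis. It shows that the factor $2$ is paid for only one vertex of each block.

**Theorem 1.3.** *Let $G$ have maximum degree at most $\Delta$. If*
$$|U_i|\ge s_i(\Delta+1)+\Delta-1\qquad\text{for all } i,$$
*then $(G,\mathcal U)$ has an $\mathbf s$-IT.*

The bound cannot be lowered. We can also determine its dependence on the number of blocks, apart from small odd values.

**Theorem 1.4.** *For all $r,s,\Delta$,*
$$n(r,s,\Delta)\le \left\lfloor s(\Delta+1)+\Delta-\frac{2\Delta}{r}\right\rfloor .$$
*Equality holds if $r$ is even or $r\ge2\Delta$. In particular, $n(r,s,\Delta)=s(\Delta+1)+\Delta-1$ for all $r\ge 2\Delta$.*

The extremal instances for Theorem 1.4 have edges inside their blocks when $s\ge2$. A different construction gives the following for Problem 1.2 itself.

**Theorem 1.5.** *If $\Delta\ge2$ and $r\ge4\Delta+4$, then*
$$s(\Delta+1)+1\le n^*(r,s,\Delta)\le s(\Delta+1)+\Delta-1 .$$
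*In particular, $n^*(r,s,2)=3s+1$ for $r\ge12$. Moreover, $n^*(r,s,1)=2s$ for $r\ge2$.*

Thus the gap in Problem 1.2 for large $r$ drops from a factor of about $2$ to an additive term independent of $s$. The two bounds differ by a factor less than $1+1/s$, uniformly in $\Delta$. We do not close the remaining gap when $\Delta\ge3$, so the multipartite problem is solved exactly only for $\Delta\le2$.

Theorem 1.5 translates into the following statement about blow-ups. The sufficient condition given in [7] is minimum degree at least $(r-1)n-n/(2s^2)$.

**Corollary 1.6.** *Let $n\ge s$. Every $r$-partite graph with parts of size $n$ and minimum degree at least*
$$(r-1)n-\frac{n-s+1}{s+1}$$
*contains $K_r(s)$. If $n>2s$ and $r\ge4\lceil n/s\rceil$, then there is an $r$-partite graph with parts of size $n$, minimum degree greater than $(r-1)n-n/s$, and no $K_r(s)$.*

Theorem 1.3 also says that every vertex-partitioned graph of maximum degree at most $\Delta$ has an independent set containing at least
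$$\left\lfloor \frac{|U_i|+2}{\Delta+1}\right\rfloor-1$$
vertices of each block $U_i$. To see this, apply the theorem after discarding the blocks where this number is not positive. Hence the fair representation theorem for chordal graphs holds for all graphs with a loss of at most one vertex per block. The general bound in [1] is $\lfloor |U_i|/(2\Delta)\rfloor$.

The proof adapts Haxell's augmenting sequences [9], with the lexicographic bookkeeping used in [6]. The new point is to treat all the chosen vertices of a block together. Once an augmenting vertex is adjacent to one of them, all of them join the dominating set. A block then accounts for $s_i+1$ dominating vertices rather than $2s_i$.

Section 2 gives the constructions, states a domination theorem, and deduces the results above from it. Section 3 proves that theorem. Section 4 records two more consequences and the remaining problem.

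## 2. Constructions and a domination theorem

For $I\subseteq[r]$, put $U_I=\bigcup_{i\in I}U_i$ and $s(I)=\sum_{i\in I}s_i$. For a vertex set $X$, let $N(X)$ be the set of vertices having a neighbor in $X$.

### 2.1 Instances with no independent $s$-transversal

Both constructions start from the following result.

**Theorem 2.1** (Szabó, Tardos [14]; see also [11]). *Let $r\ge2$ be even, and let $n$ be a positive integer with $n\le 2\Delta(r-1)/r$. There is an $r$-partite graph with blocks of size $n$, maximum degree at most $\Delta$, and no IT.*

An instance with no $s$-IT keeps this property if we delete vertices from its blocks or add new blocks of isolated vertices. We use both operations freely.

**Lemma 2.2.** *For even $r$, there is an instance with $r$ blocks, maximum degree at most $\Delta$, and no $s$-IT, in which every block has size*
$$\left\lfloor s(\Delta+1)+\Delta-1-\frac{2\Delta}{r}\right\rfloor .$$

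*Proof.* Take the graph $H$ of Theorem 2.1 with blocks of size $\lfloor 2\Delta-2\Delta/r\rfloor$. Add to each block $s-1$ new components, each a copy of $K_{\Delta+1}$. The blocks now have the stated size.

An independent set contains at most $s-1$ of the new vertices in any block. An $s$-IT would therefore meet every block of $H$, and so would contain an IT of $H$. This is impossible. ∎

To make the blocks independent, we spread each clique over $\Delta+1$ blocks. This is a version with multiplicities of the gluing construction of Haxell and Wdowinski [12], and it is related to the examples of Bohman and Holzman [4].

**Lemma 2.3.** *For $\Delta\ge2$, there is a multipartite instance with $4\Delta+4$ blocks of size $s(\Delta+1)$, maximum degree at most $\Delta$, and no $s$-IT.*

*Proof.* Since $\Delta+1\le3\Delta/2$, Theorem 2.1 gives a graph $H$ of maximum degree at most $\Delta$ with no IT and with four blocks
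$$P_a=\{p_{a,1},\dots,p_{a,\Delta+1}\},\qquad a\in[4].$$
Put $q=s(\Delta+1)-1$. For each $a\in[4]$ and $h\in[q]$, add a new component that is a clique on the vertices $c_{a,h,1},\dots,c_{a,h,\Delta+1}$. Partition the resulting graph into the blocks
$$U_{a,j}=\{p_{a,j}\}\cup\{c_{a,h,j}:h\in[q]\},\qquad a\in[4],\ j\in[\Delta+1].$$

Each block has size $s(\Delta+1)$. It is independent, because it contains one vertex of $H$ and at most one vertex of each added clique.

For each $a$, an $s$-IT would contain $q+1$ vertices of $\bigcup_j U_{a,j}$. At most $q$ of these lie in the added cliques, so one lies in $P_a$. Choosing one such vertex for each $a$ gives an IT of $H$, a contradiction. ∎

### 2.2 The domination theorem

All our upper bounds follow from the next statement, which makes no assumption on degrees.

**Theorem 2.4.** *Suppose that $(G,\mathcal U)$ has no $\mathbf s$-IT. Then there are a nonempty set $I\subseteq[r]$ and sets $X,Y\subseteq U_I$ such that*

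- (a) *$|Y|\le s(I)-1$ and $|X|\le|I|-1$;*
- (b) *every vertex of $X$ has a neighbor in $Y$;*
- (c) *$U_I\subseteq Y\cup N(X\cup Y)$.*

*Proof of Theorem 1.3 from Theorem 2.4.* Suppose there is no $\mathbf s$-IT, and take $I,X,Y$ as in Theorem 2.4. The set $Y\cup N(Y)$ has at most $(\Delta+1)|Y|$ vertices. By (b), each vertex of $X$ has at most $\Delta-1$ neighbors outside $Y$. By (a) and (c),
$$
\begin{aligned}
|U_I|&\le(\Delta+1)(s(I)-1)+(\Delta-1)(|I|-1)\\
&=\sum_{i\in I}\bigl(s_i(\Delta+1)+\Delta-1\bigr)-2\Delta .
\end{aligned}\tag{1}
$$
This contradicts the assumed block sizes. ∎

*Proof of Theorem 1.4.* Suppose that all $r$ blocks have size $n$ and there is no $s$-IT. Inequality (1) uses only the degree bound and the absence of an $s$-IT. Dividing it by $|I|\le r$ gives
$$n\le s(\Delta+1)+\Delta-1-\frac{2\Delta}{r}.$$
This proves the upper bound, and Lemma 2.2 matches it for even $r$.

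For $r\ge2\Delta$, the upper bound equals $s(\Delta+1)+\Delta-1$. It is matched by applying Lemma 2.2 with $2\Delta$ blocks and adding blocks of isolated vertices. ∎

*Proof of Theorem 1.5.* Theorem 1.3 gives the upper bounds, and Lemma 2.3 gives the lower bound for $\Delta\ge2$.

For $\Delta=1$, join two independent blocks of size $2s-1$ by a perfect matching. An independent set has at most $2s-1$ vertices in their union, so there is no $s$-IT. ∎

*Proof of Corollary 1.6.* Given an $r$-partite graph $F$, let $G$ consist of the non-edges of $F$ between distinct parts. Different classes of a copy of $K_r(s)$ in $F$ cannot meet the same part. Since there are $r$ classes and $r$ parts, the copies of $K_r(s)$ in $F$ correspond exactly to the $s$-ITs of $G$.

Under the first hypothesis, the maximum degree $\Delta'$ of $G$ satisfies $(s+1)\Delta'\le n-s+1$. Equivalently, $n\ge s(\Delta'+1)+\Delta'-1$. If $\Delta'\ge1$, apply Theorem 1.3. If $\Delta'=0$, an $s$-IT exists because $n\ge s$.

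For the second assertion, put $\Delta=\lceil n/s\rceil-1$. Then $2\le\Delta<n/s$ and $n\le s(\Delta+1)$. Take the instance of Lemma 2.3, shrink its blocks to size $n$, and add isolated blocks until there are $r$. Let $F$ be its complement between distinct blocks. ∎

## 3. Proof of Theorem 2.4

Assume that $(G,\mathcal U)$ has no $\mathbf s$-IT. Among the independent sets with at most $s_i$ vertices in each $U_i$, choose one of maximum size. Let $m_i$ be its number of vertices in $U_i$, and fix an index $\rho$ with $m_\rho<s_\rho$.

Let $\mathcal M$ be the family of all independent sets having exactly $m_i$ vertices in $U_i$ for every $i$. By maximality, no member of $\mathcal M$ remains independent after a new vertex of $U_\rho$ is added to it.

### 3.1 Admissible pairs

Let $M\in\mathcal M$, and let $\mathbf x=(x_1,\dots,x_k)$ be a sequence of vertices, where $k\ge0$. Set $I_0=\{\rho\}$, and for $j\in[k]$ define
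$$B_j=N(x_j)\cap M,\qquad I_j=I_{j-1}\cup\{i:B_j\cap U_i\ne\emptyset\}.$$
For $0\le j\le k$, put
$$Y_j=M\cap U_{I_j}.$$
So $Y_j$ contains every vertex of $M$ in the blocks reached by step $j$, including those with no neighbor in the sequence.

**Definition 3.1.** The pair $(M,\mathbf x)$ is *admissible* if the following hold for each $j\in[k]$:

- (i) $x_j\in U_{I_{j-1}}\setminus Y_{j-1}$;
- (ii) $x_j$ has no neighbor in $Y_{j-1}\cup\{x_1,\dots,x_{j-1}\}$;
- (iii) $B_j\ne\emptyset$ if $j<k$.

Its *signature* is the sequence $(|B_1|,\dots,|B_k|,\infty,\infty,\dots)$.

**Claim 1.** *If $(M,\mathbf x)$ is admissible and $B_j\ne\emptyset$, then $|I_j|>|I_{j-1}|$.*

*Proof.* By (ii), the set $B_j\subseteq M$ is disjoint from $Y_{j-1}=M\cap U_{I_{j-1}}$. Hence each vertex of $B_j$ lies in a block whose index is not in $I_{j-1}$. ∎

By Claim 1 and (iii), admissible sequences have length at most $r$. There are therefore finitely many admissible pairs. At least one exists, since the empty sequence is admissible with any $M\in\mathcal M$.

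From now on, $(M,\mathbf x)$ is an admissible pair with lexicographically least signature.

### 3.2 Properties of the minimal pair

**Claim 2.** *Every set $B_j$ is nonempty.*

*Proof.* By (iii), it suffices to rule out the case that $k\ge1$ and $B_k=\emptyset$. Suppose this occurs. By (i), we have $x_k\in U_i\setminus M$ for some $i\in I_{k-1}$. Since $B_k=\emptyset$, the set $M\cup\{x_k\}$ is independent. The maximality of the members of $\mathcal M$ gives $i\ne\rho$.

Let $j\in[k-1]$ be the index with $i\in I_j\setminus I_{j-1}$. By the definition of $I_j$, there is a vertex $y\in B_j\cap U_i$. Put
$$M'=(M\setminus\{y\})\cup\{x_k\}.$$
This set is independent. It belongs to $\mathcal M$, because $y$ and $x_k$ lie in the same block.

Consider the pair $(M',(x_1,\dots,x_j))$, and denote its associated sets by $B'_h,I'_h,Y'_h$. By (ii), the vertex $x_k$ has no neighbor among $x_1,\dots,x_j$. Thus
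$$B'_h=B_h\setminus\{y\}\qquad\text{for all } h\in[j].$$

For $1\le h<j$ we have $i\notin I_h$, so $y\notin B_h$ and $B'_h=B_h$. It follows that $I'_h=I_h$ for $0\le h<j$. The sets $M$ and $M'$ differ only in $U_i$, and $i\notin I_{j-1}$, so also $Y'_h=Y_h$ for $0\le h<j$.

Conditions (i) and (ii) therefore hold for $x_1,\dots,x_j$ in the new pair. Condition (iii) holds as well, since it places no restriction on the last set $B'_j$.

The new pair is thus admissible. Its signature agrees with that of $(M,\mathbf x)$ in the first $j-1$ entries, and its $j$th entry is $|B_j|-1$. This contradicts minimality. ∎

**Claim 3.** *Every vertex of $U_{I_k}\setminus Y_k$ has a neighbor in $Y_k\cup\{x_1,\dots,x_k\}$.*

*Proof.* Suppose that $z\in U_{I_k}\setminus Y_k$ has no such neighbor, and append $z$ to $\mathbf x$. The new last term satisfies (i) and (ii), and (iii) holds by Claim 2. The resulting pair is admissible. Its signature has the same first $k$ entries as before, followed by a finite entry in place of $\infty$. This contradicts minimality. ∎

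### 3.3 Completing the proof

Take
$$I=I_k,\qquad X=\{x_1,\dots,x_k\},\qquad Y=Y_k .$$
Then $X\subseteq U_I$ by (i), and $Y\subseteq U_I$ by definition.

Since $\rho\in I$ and $m_\rho<s_\rho$, we have $|Y|=\sum_{i\in I}m_i\le s(I)-1$. Claims 1 and 2 give $|I|\ge k+1$, so $|X|\le|I|-1$. This proves (a).

Each $x_j$ is adjacent to every vertex of the nonempty set $B_j\subseteq Y$, which proves (b). Claim 3 is (c). This completes the proof of Theorem 2.4. ∎

## 4. Concluding remarks

Theorem 2.4 applies beyond graphs of bounded degree. First, it rounds fractional packings of closed neighborhoods, with a loss that does not depend on the graph or the partition.

**Corollary 4.1.** *Let $w:V(G)\to\mathbb R_{\ge0}$ satisfy $w(\{v\}\cup N(v))\le1$ for every vertex $v$. Then $G$ has an independent set with at least $\lfloor w(U_i)\rfloor-1$ vertices in each block $U_i$.*

*Proof.* Put $s_i=\lfloor w(U_i)\rfloor-1$ and delete the blocks with $s_i\le0$. If the remaining instance had no $\mathbf s$-IT, then Theorem 2.4 would give
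$$s(I)+|I|\le w(U_I)\le|X|+|Y|\le s(I)+|I|-2,$$
a contradiction. ∎

Second, it extends Haxell's matchability condition [9], which is the case $s_1=\dots=s_r=1$ of the next statement. Here $\tau$ denotes the least number of vertices meeting every edge of a hypergraph.

**Corollary 4.2.** *Let $H_1,\dots,H_r$ be $k$-uniform hypergraphs such that*
$$\tau\Bigl(\bigcup_{i\in I}H_i\Bigr)>k\,(s(I)-1)+(k-1)(|I|-1)$$
*for every nonempty $I\subseteq[r]$. Then one can choose $s_i$ edges from each $H_i$ so that all the chosen edges are pairwise disjoint.*

*Proof.* Let $U_i=\{i\}\times H_i$, and join two distinct elements of $\bigcup_i U_i$ when their edges intersect. Suppose this graph has no $\mathbf s$-IT, and take $I,X,Y$ from Theorem 2.4.

By (c), the union of the edges in $X\cup Y$ meets every edge of $\bigcup_{i\in I}H_i$. By (b), this union has at most $k|Y|+(k-1)|X|$ vertices. Together with (a), this contradicts the hypothesis. ∎

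The main question left open is the additive term in Theorem 1.5. For $s=1$ and large $r$, its upper bound is the true value, by Theorem 2.1. For $s\ge2$, our matching examples rely on cliques inside the blocks, and the best multipartite example we know is that of Lemma 2.3.

**Problem 4.3.** *Let $s\ge2$ and $\Delta\ge3$. Does every multipartite instance with maximum degree at most $\Delta$ and blocks of size $s(\Delta+1)+1$ have an $s$-IT?*

Even the bound $(s+o(1))\Delta$, with $s\ge2$ fixed and $\Delta\to\infty$, would be of interest. It would show that the local degree hypothesis of [7] is unnecessary, in the maximum degree setting, as soon as two vertices are required from each block.
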